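\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A1}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Exit time moments and remainders in P\'olya's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the bounds of Dryden, Langford and McDonald for the principal Dirichlet eigenvalue in terms of exit time moments. On an arbitrary complete manifold we find the optimal bound in terms of torsional rigidity, volume and the Cheeger constant. For Euclidean open sets we obtain a remainder of optimal order. For mean convex domains with nonnegative Ricci curvature we obtain the sharp factor $\pi^2/12$ in P\'olya's inequality. We also prove a reverse Kohler-Jobin inequality with an explicit exponent.
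\end{abstract}

\maketitle

\section{Introduction}

P\'olya's inequality \cite{PS} bounds the principal Dirichlet eigenvalue of a domain by the ratio of its volume to its torsional rigidity. Since torsional rigidity is the integral of the mean exit time of Brownian motion, the inequality is the first in a family indexed by the moments of the exit time. In this paper we study how far the members of that family must be from equality.

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$. Let $\Omega\subset M$ be a bounded open set with nonempty smooth boundary, and let $\tau$ be the exit time from $\Omega$ of Brownian motion with generator $\Delta$. For $k\ge1$ set
\[
T_k(\Omega)=\int_\Omega \mathbb E^x[\tau^k]\,dx,\qquad
R_k(\Omega)=\frac{(k!)^2}{(2k-1)!}\,\frac{T_{2k-1}(\Omega)}{T_k^2(\Omega)}\,|\Omega| .
\]
The main theorem of Dryden, Langford and McDonald \cite{DLM} states that
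\begin{equation}\label{DLM}
\lambda_1(\Omega)\le R_k(\Omega),
\end{equation}
and $k=1$ is P\'olya's inequality (see \cite{CLM}, \cite{HW} for later developments). For $\Omega\subset\R^n$, van den Berg, Ferone, Nitsch and Trombetti \cite{BFNT} showed that $\lambda_1/R_1$ can be arbitrarily close to $1$. They also proved the best remainder estimate known to us for general sets:
\begin{equation}\label{BFNT}
\lambda_1(\Omega)+\frac{2n\,\omega_n^{2/n}}{n+2}\,|\Omega|^{-2/n}\le R_1(\Omega),
\end{equation}
where $\omega_n$ is the volume of the unit ball.

Our first result requires no hypothesis on $M$. It involves the Cheeger constant $h=h(\Omega)>0$, the infimum of $|\partial E|/|E|$ over smoothly bounded open sets $E\Subset\Omega$.

\begin{theorem}\label{thm1}
For every $k$ we have $h^2<R_k(\Omega)$ and
\begin{equation}\label{cheeger}
\lambda_1(\Omega)+\frac{h^2}{3}\le R_k(\Omega).
\end{equation}
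Moreover, if $\theta\in(0,\pi/2)$ solves $4\theta\tan\theta=-\log\bigl(1-h^2/R_k(\Omega)\bigr)$, then
\begin{equation}\label{exact}
\lambda_1(\Omega)\le\frac{h^2}{4\sin^2\theta}.
\end{equation}
In every dimension, the constant $1/3$ is optimal for each $k$, and for $k=1$ the bound \eqref{exact} is optimal at every value of $h^2/R_1\in(0,1)$.
\end{theorem}

As $h^2/R_k\to1$, the upper bound \eqref{exact} tends to Cheeger's lower bound $h^2/4$.

The remainders in \eqref{BFNT} and \eqref{cheeger} do not grow with $\lambda_1$. By Theorem \ref{thm1}, this cannot be avoided on a general manifold. In Euclidean space more is true:

\begin{theorem}\label{thm2}
Let $\Omega\subset\R^n$ be an open set of finite volume. Then for every $k$,
\begin{equation}\label{euclid}
\lambda_1(\Omega)+\frac14\cdot\frac{n\,\omega_n^{1/n}}{|\Omega|^{1/n}}\sqrt{\lambda_1(\Omega)}\le R_k(\Omega).
\end{equation}
The remainder has the optimal order as $\lambda_1|\Omega|^{2/n}\to\infty$. In that limit, and in every dimension, $1/4$ cannot be replaced by $0.29$ when $k=1$, nor by $0.32$ for any $k$.
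\end{theorem}

By the Faber--Krahn inequality, \eqref{euclid} is stronger than \eqref{BFNT} for every $\Omega$. It also shows that the supremum of $\lambda_1/R_k$ over sets with $\lambda_1|\Omega|^{2/n}\ge\Lambda$ is $1-\Theta(\Lambda^{-1/2})$, whereas \eqref{BFNT} gives a deficit of order $\Lambda^{-1}$ only.

For convex $\Omega\subset\R^n$, van den Berg, Buttazzo and Pratelli \cite[Conjecture 4.2]{BBP} conjectured sharp upper and lower bounds for $\lambda_1/R_1$, the upper bound being $\pi^2/12$. Deng \cite{De} recently proved the conjecture in the plane. We prove the upper bound in all dimensions, under a weaker hypothesis than convexity:

\begin{theorem}\label{thm3}
Suppose that $\operatorname{Ric}\ge0$ on $\Omega$ and that $\partial\Omega$ has nonnegative mean curvature. Then for every $k$,
\begin{equation}\label{convex}
\lambda_1(\Omega)\le\frac{\pi^2}{12}\,R_k(\Omega).
\end{equation}
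In particular, \eqref{convex} holds for all bounded convex domains in $\R^n$. The constant is optimal for $k=1$, and for no $k$ can it be taken below $8/\pi^2$.
\end{theorem}

Our method also gives a bound which is an equality for balls. Bucur, Lamboley, Nahon and Prunier \cite{BLNP} used free boundary regularity to prove that, for some non-explicit $q$, the ball maximizes $\lambda_1T_1^q$ at given volume (see \cite{BBG} for nearly spherical sets). We obtain a short proof and an explicit exponent:

\begin{corollary}\label{cor}
Let $B\subset\R^n$ be the unit ball, let $\phi$ be its principal eigenfunction with $\phi(0)=1$, and put $q=\lambda_1(B)T_1(B)/\int_B\phi^2dx$. Then every open set $\Omega\subset\R^n$ with $|\Omega|=|B|$ satisfies
\[
\lambda_1(\Omega)\,T_1(\Omega)^q\le\lambda_1(B)\,T_1(B)^q .
\]
For $n=2$, $q=2.68\ldots$.
\end{corollary}

Several questions remain open. We have not found the best constant in \eqref{euclid}, which for $k=1$ lies between $0.25$ and $0.29$. For $k\ge2$ we have not found the optimal forms of \eqref{exact} and \eqref{convex}. We do not claim that the exponent $q$ is optimal.

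Section \ref{background} collects notation and two preliminary lemmas. The inequalities are proved in Section \ref{proofs}, and the sharpness statements in Section \ref{sharp}. Section \ref{divform} treats divergence form operators. An elementary estimate is deferred to the appendix.

\section{Background and notation}\label{background}

We write $V=|\Omega|$, $T=T_1(\Omega)$ and $u(x)=\mathbb E^x[\tau]$. Thus $\Delta u=-1$ in $\Omega$, $u=0$ on $\partial\Omega$, and
\begin{equation}\label{rayleigh}
\lambda_1\int_\Omega u^2dx\le\int_\Omega|\nabla u|^2dx=\int_\Omega u\,dx=T .
\end{equation}
For each distinct Dirichlet eigenvalue $\lambda$, let $a_\lambda$ be the $L^2$-norm of the projection of the constant function $1$ on its eigenspace. As in \cite{DLM}, we have $T_k=k!\,\zeta(k)$ with $\zeta(k)=\sum_\lambda a_\lambda^2\lambda^{-k}$. Hence $R_k=V\zeta(2k-1)/\zeta(k)^2$.

\begin{lemma}\label{moments}
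For every $k$, $\ V/T=R_1\le R_k\le \lambda_1V/a_{\lambda_1}^2$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\zeta(k)^2\le\zeta(1)\zeta(2k-1)$. For the upper bound, use $\zeta(2k-1)\le\lambda_1^{1-k}\zeta(k)$ and $\zeta(k)\ge a_{\lambda_1}^2\lambda_1^{-k}$.
\end{proof}

It therefore suffices to prove our inequalities for $k=1$. In the Euclidean statements we may assume that $\Omega$ is smoothly bounded. Indeed, $V$, $T$ and $\lambda_1$ converge along an exhaustion by such sets, and these can be chosen convex if $\Omega$ is convex.

For $0\le t\le\max u$ put
\[
m(t)=|\{u>t\}|,\qquad U(t)=\int_\Omega(u-t)_+dx=\int_t^{\max u}m .
\]
Since $\Delta u=-1$, the critical set of $u$ has measure zero. By the coarea formula, $m$ is absolutely continuous, and it decreases strictly from $V$ to $0$. For almost every $t$,
\begin{equation}\label{level}
\int_{\{u=t\}}|\nabla u|=m,\qquad \int_{\{u=t\}}|\nabla u|^{-1}=-m',\qquad
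|\partial\{u>t\}|^2\le -mm' .
\end{equation}
The last relation follows from the first two by Cauchy--Schwarz (cf.\ \cite{Ta}).

Define a continuous increasing function $A:[0,V]\to[0,T]$ by $A(m(t))=U(t)$. Suppose that $|\partial E|\ge I(|E|)$ for smoothly bounded $E\Subset\Omega$. Then \eqref{level} gives $m\le-m'm^2/I(m)^2$, and integration yields
\begin{equation}\label{profile}
A(s)\ge T-\int_s^V\frac{\sigma^2}{I(\sigma)^2}\,d\sigma .
\end{equation}

The next lemma converts lower bounds for $A$ into upper bounds for $\lambda_1$. It uses test functions with prescribed level sets, in the tradition of \cite{PS} and \cite{KJ}. A closely related test function appears in \cite{De}.

\begin{lemma}\label{string}
Let $A_0\le A$ be continuous and nondecreasing on $[0,V]$, with $A_0(0)=0$ and $A_0(V)=T$. Let $\Psi\in C^1[0,V]$ be concave and nondecreasing, with $\Psi(0)=0$. Then
\[
\lambda_1\int_0^V\frac{\Psi(s)^2}{s^2}\,dA_0(s)\le\int_0^V\Psi'(s)^2ds .
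\]
\end{lemma}

\begin{proof}
Define $g$ by $g(0)=0$ and $g'=\Psi(m)/m$, and put
\[
J=\int_0^{\max u}\frac{\Psi(m)^2}{m}\,dt=\int_0^V\frac{\Psi(s)^2}{s^2}\,dA(s).
\]
Then $g(u)\in H_0^1(\Omega)$, and \eqref{level} gives $\int_\Omega|\nabla g(u)|^2dx=J$. Integration by parts gives
\[
\int_\Omega g(u)\,\Psi'(m(u))\,dx=-\int_0^{\max u}g\,\Psi'(m)m'\,dt=J .
\]
By Cauchy--Schwarz,
\[
J^2\le\int_\Omega g(u)^2dx\int_0^V\Psi'^2ds\le\frac J{\lambda_1}\int_0^V\Psi'^2ds .
\]
Finally, $(\Psi(s)/s)^2$ is nonincreasing, and $A-A_0$ is nonnegative and vanishes at both endpoints. Another integration by parts gives $J\ge\int_0^V(\Psi/s)^2dA_0$.
\end{proof}

Our last piece of background concerns shadows. Let $de$ be the uniform probability measure on $S^{n-1}$, and let $\pi_e$ be orthogonal projection onto $e^\perp$. Put $\kappa=\int(e_1)_+de=\omega_{n-1}/(n\omega_n)$. Karasev, Petrunin and Plakhov \cite{KPP} proved that balls have the least mean shadow among compact sets of given volume:
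\begin{equation}\label{KPP}
\frac1\kappa\int|\pi_eE|\,de\ge n\,\omega_n^{1/n}|E|^{1-1/n}.
\end{equation}
Inner approximation extends this to bounded open sets. The classical Loomis--Whitney inequality gives \eqref{KPP} with the smaller constant $1/\kappa$ on the right, which would already suffice for the optimal order in Theorem \ref{thm2}.

\section{Proofs}\label{proofs}

We start with the inequalities in Theorem \ref{thm1}.

\begin{proof}
By \eqref{level} we have $-m'\ge h^2m$, so $m(t)\le Ve^{-h^2t}$. Since $u$ is bounded, it follows that $p:=h^2T/V=h^2/R_1<1$.

Define $t_0$ by $e^{-h^2t_0}=1-p$. The function $m(t)-Ve^{-h^2t}1_{\{t<t_0\}}$ has integral zero. It is nonpositive before $t_0$ and nonnegative afterwards. Therefore
\[
\int_\Omega u^2dx=\int_0^\infty2tm\,dt\ge\int_0^{t_0}2tVe^{-h^2t}dt
=\frac V{h^4}\sum_{i\ge2}\frac{2p^i}{i(i-1)}\ge\frac V{h^4}\cdot\frac{p^2}{1-p/3},
\]
where we used $i(i-1)\le2\cdot3^{i-2}$. By \eqref{rayleigh}, $\lambda_1\le h^2/p-h^2/3$, which is \eqref{cheeger}.

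For \eqref{exact}, note that $\theta$ decreases as $R_k$ increases, so we may again take $k=1$. Put $s_0=(1-p)V$. By \eqref{profile} with $I(s)=hs$, we may use $A_0(s)=(s-s_0)_+/h^2$ in Lemma \ref{string}. Define
\begin{equation}\label{Psi}
\Psi(s)=\sqrt s\,\cos\Bigl(\theta+\tfrac12\cot\theta\,\log\frac sV\Bigr),\qquad s_0\le s\le V,
\end{equation}
and extend $\Psi$ linearly to $[0,s_0]$ with $\Psi(0)=0$. The argument of the cosine runs from $-\theta$ to $\theta$. Direct computation gives
\begin{equation}\label{ode}
s_0\Psi'(s_0)=\Psi(s_0),\qquad\Psi'(V)=0,\qquad
-\Psi''=\frac{\Psi}{4s^2\sin^2\theta}\ \text{ on }(s_0,V).
\end{equation}
Thus $\Psi$ is admissible and
\[
\int_0^V\Psi'^2ds=\frac1{4\sin^2\theta}\int_{s_0}^V\frac{\Psi^2}{s^2}\,ds .
\]
Lemma \ref{string} now gives \eqref{exact}.
\end{proof}

Theorem \ref{thm2} needs a different argument, since \eqref{level} holds on every manifold. We use translation invariance through a Rellich identity. The identity is applied to a monotone envelope of $u$, which retains only the part of each level set that is visible from a given direction. For $\Omega\subset\R^n$ put
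\[
S(t)=\frac1\kappa\int|\pi_e\{u>t\}|\,de .
\]

\begin{lemma}\label{shadow}
There is a measurable function $W$ on $\Omega$, with $0\le W\le|\nabla u|$, such that
\begin{equation}\label{W1}
\int_\Omega\chi(u)W\,dx=\int_0^\infty\chi(t)S(t)\,dt
\end{equation}
for every locally bounded Borel function $\chi$. Moreover, if $\beta\ge0$ is continuous and $\psi(t)=\int_0^t\beta$, then
\begin{equation}\label{W2}
\int_\Omega\beta(u)W|\nabla u|^2dx\le2\int_\Omega\psi(u)W\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Extend $u$ by zero. It is then Lipschitz, and $\Delta u\ge-1$ on $\R^n$ in the sense of distributions. For $e\in S^{n-1}$ set
\[
u^e(x)=\sup_{s\ge0}u(x-se),\qquad W_e=\partial_eu^e\ge0 .
\]
The function $u^e$ is Lipschitz. It satisfies $\Delta u^e\ge-1$, because $u^e+|x|^2/(2n)$ is a continuous supremum of subharmonic functions.

Where $u^e>u$, the function $u^e$ is locally constant in the direction $e$. Almost everywhere on $\{u^e=u\}$ we have $\nabla u^e=\nabla u$. Hence, almost everywhere,
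\begin{equation}\label{contact}
W_e\le(\partial_eu)_+,\qquad\text{and}\qquad
u^e=u,\ \ \nabla u^e=\nabla u\ \text{ on }\{W_e>0\}.
\end{equation}
On each line in the direction $e$, the function $u^e$ increases from $0$ to the maximum of $u$ on that line. Therefore
\begin{equation}\label{We1}
\int\chi(u)W_e\,dx=\int\chi(u^e)\,\partial_eu^e\,dx=\int_0^\infty\chi(t)\,|\pi_e\{u>t\}|\,dt .
\end{equation}

Let $w$ be a mollification of $u^e$, so that $\partial_ew\ge0$ and $\Delta w\ge-1$. We have the identity
\[
\psi(w)\,\partial_ew\,\Delta w=\dv\bigl(\psi(w)\,\partial_ew\,\nabla w\bigr)
-\tfrac12\partial_e\bigl(\psi(w)|\nabla w|^2\bigr)-\tfrac12\beta(w)\,\partial_ew\,|\nabla w|^2 .
\]
Integrate it over a large cylinder with axis $e$. The function $w$ vanishes near the lateral boundary and near the rear face, and $\partial_ew=0$ near the front face. So the first term on the right integrates to zero, and the second to a nonpositive number. The left side is at least $-\psi(w)\partial_ew$. Hence
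\[
\int\beta(w)\,\partial_ew\,|\nabla w|^2dx\le2\int\psi(w)\,\partial_ew\,dx .
\]
Removing the mollification by dominated convergence and using \eqref{contact}, we obtain \eqref{W2} with $W_e$ in place of $W$.

Now put $W=\kappa^{-1}\int W_e\,de$. Then \eqref{contact} gives $W\le|\nabla u|$, and \eqref{W1} and \eqref{W2} follow by averaging over $e$.
\end{proof}

We can now prove inequality \eqref{euclid} of Theorem \ref{thm2}.

\begin{proof}
Rescale so that $\lambda_1=1$. By \eqref{rayleigh},
\begin{equation}\label{two}
V-T\ge\int_\Omega(1-u)^2dx,\qquad\int_\Omega(2u-u^2)\,dx\ge T .
\end{equation}
Let $\alpha>0$ be the function of Lemma A1 in the appendix. As there, put
\[
\beta=(1-t)^2\alpha^3,\qquad\psi=\int_0^t\beta,\qquad K=\tfrac32(1-t)^2\alpha-\psi .
\]
Since $\frac32y-\frac12y^3\le1$ for $y\ge0$, and $W\le|\nabla u|$, we have
\[
1\ge\tfrac32\alpha(u)W-\tfrac12\alpha(u)^3W|\nabla u|^2 .
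\]
Multiply by $(1-u)^2$, integrate, and apply Lemma \ref{shadow}:
\[
\int_\Omega(1-u)^2dx\ge\int_\Omega K(u)W\,dx=\int_0^\infty K(t)S(t)\,dt .
\]
The function $S$ is bounded and nonincreasing, and it vanishes for large $t$. By Lemma A1, the last integral is therefore at least $\frac12\int_0^1(1-t)S(t)\,dt$.

By \eqref{KPP}, $S(t)\ge\gamma\,m(t)$ with $\gamma=n\omega_n^{1/n}V^{-1/n}$. Together with \eqref{two}, this gives
\[
V-T\ge\frac\gamma2\int_0^1(1-t)m(t)\,dt
=\frac\gamma4\int_\Omega\bigl(1-(1-u)_+^2\bigr)dx\ge\frac\gamma4\,T .
\]
Thus $R_1\ge1+\gamma/4$, which is \eqref{euclid}.
\end{proof}

For Theorem \ref{thm3} we show that $-3Um'\ge m^2$. Deng \cite{De} derived this inequality for convex planar domains from the convexity of the sets $\{u>t\}$ and P\'olya's torsion--perimeter inequality. That convexity is not available under our hypotheses. We use instead a weighted integral of Payne's function $Q=|\nabla u|^2+2u$ (see \cite{Pa}).

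\begin{lemma}\label{bochner}
Under the hypotheses of Theorem \ref{thm3}, every regular value $t\in(0,\max u)$ satisfies
\[
\int_{\{u=t\}}|\nabla u|^3\le3U(t).
\]
\end{lemma}

\begin{proof}
Where $\nabla u\ne0$, let $\xi=\nabla^2u(\nabla u,\nabla u)/|\nabla u|^2$. Then $\nabla Q\cdot\nabla u=2(1+\xi)|\nabla u|^2$. Bochner's formula and $\operatorname{Ric}\ge0$ give
\begin{equation}\label{DQ}
\Delta Q\ge2\xi^2-2\ge-4(1+\xi)=-2\,\frac{\nabla Q\cdot\nabla u}{|\nabla u|^2}.
\end{equation}
Let $\nu$ be the outer unit normal of $\partial\Omega$ and $H=\dv\nu\ge0$ its mean curvature. On $\partial\Omega$ we have $u_{\nu\nu}+Hu_\nu=-1$, so $\partial_\nu Q=-2Hu_\nu^2\le0$.

Define
\[
\rho=\frac{\bigl(|\nabla u|^2-2(t-u)_+\bigr)_+}{|\nabla u|^2}\in[0,1],\qquad
w=\tfrac14\rho^2|\nabla u|^2,
\]
with $w=0$ at critical points of $u$. The function $w$ is Lipschitz on $\overline\Omega$, because $(y,z)\mapsto(y-z)_+^2/y$ is Lipschitz for $y,z\ge0$. Since $\rho=1$ almost everywhere on $\{u>t\}$, we find that almost everywhere
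\[
\nabla w=\Bigl(\frac\rho2-\frac{\rho^2}4\Bigr)\nabla Q+\Bigl(\frac{\rho^2}2-1_{\{u>t\}}\Bigr)\nabla u .
\]
The first coefficient is nonnegative, and \eqref{DQ} gives $w\Delta Q\ge-\frac12\rho^2\,\nabla Q\cdot\nabla u$. Hence
\[
\dv(w\nabla Q)\ge-1_{\{u>t\}}\nabla Q\cdot\nabla u .
\]
Integrating over $\Omega$ and using $w\,\partial_\nu Q\le0$, we obtain
\[
0\le\int_{\{u>t\}}\nabla Q\cdot\nabla u\,dx
=\int_{\{u>t\}}(Q-2t)\,dx-\int_{\{u=t\}}|\nabla u|^3 .
\]
Since $\int_{\{u>t\}}|\nabla u|^2dx=U(t)$, the first term on the right equals $3U(t)$.
\end{proof}

Inequality \eqref{convex} of Theorem \ref{thm3} now follows quickly.

\begin{proof}
By \eqref{level}, Cauchy--Schwarz and Lemma \ref{bochner}, for almost every $t$,
\[
m^2\le\int_{\{u=t\}}|\nabla u|^3\int_{\{u=t\}}|\nabla u|^{-1}\le-3Um' .
\]
As $U'=-m$, this says that $U/m^3$ is nondecreasing. So $A(s)\ge T(s/V)^3$. Lemma \ref{string} with $A_0=T(s/V)^3$ and $\Psi=\sin(\pi s/2V)$ gives
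\[
\lambda_1\,\frac{3T}{2V^2}\le\frac{\pi^2}{8V},
\]
which is \eqref{convex} for $k=1$.
\end{proof}

We close the section with the proof of Corollary \ref{cor}.

\begin{proof}
Write $\lambda_B=\lambda_1(B)$ and $T_B=T_1(B)$. For $0\le r\le1$ use the variables $s=\omega_nr^n$ and $y=1-r^{n+2}$. With $I(s)=n\omega_n^{1/n}s^{1-1/n}$ we have $\int_s^V\sigma^2I^{-2}d\sigma=T_By$. By \eqref{profile}, $T\le T_B$ and we may take $A_0=(T-T_By)_+$.

Let $\Psi(s)=\int_{B_r}\phi\,dx$ and $X(y)=q\,(\Psi(s)/s)^2$. Then $\Psi'(s)=\phi(r)$, so $\Psi$ is admissible, and Lemma \ref{string} gives
\begin{equation}\label{KJ1}
\lambda_1(\Omega)\int_0^{T/T_B}X(y)\,dy\le\lambda_B .
\end{equation}
On $\partial B_r$ we have $|\nabla\phi|=\lambda_B\Psi/I$. Hence the identity $\int_B|\nabla\phi|^2dx=\lambda_B\int_B\phi^2dx$ says that $\int_0^1X\,dy=1$.

Let $j=\sqrt{\lambda_B}$, and let $j_1,j_2,\dots$ be the positive zeros of the Bessel function $J_{n/2}$. They all exceed $j$. Then
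\[
\frac{\Psi(s)}s=\Gamma\Bigl(\frac n2+1\Bigr)\Bigl(\frac2{jr}\Bigr)^{n/2}J_{n/2}(jr)
=\prod_i(1-c_ir^2),\qquad c_i=\frac{j^2}{j_i^2}<1 .
\]
Thus $X(y)\ge qy^{q-1}$ if and only if
\begin{equation}\label{ratio}
\frac{-2\sum_i\log(1-c_ir^2)}{-\log(1-r^{n+2})}\le q-1 .
\end{equation}
The numerator and denominator vanish at $r=0$, and the ratio of their derivatives is
\[
\frac4{n+2}\Bigl(1+\frac{r^{-n}-1}{1-r^2}\Bigr)\sum_ic_i\,\frac{1-r^2}{1-c_ir^2}.
\]
The factor in parentheses decreases in $r$, by convexity of $z\mapsto z^{-n/2}$. Each summand decreases because $c_i<1$. By the monotone form of l'H\^opital's rule, the left side of \eqref{ratio} decreases in $r$.

So, as $y$ increases, $X(y)-qy^{q-1}$ changes sign at most once, from positive to negative. Its integral over $(0,1)$ is zero. Therefore $\int_0^yX\ge y^q$ for all $y\in[0,1]$, and the corollary follows from \eqref{KJ1}. For $n=2$ we have $q=j^2/(8J_1(j)^2)=2.68\ldots$.
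\end{proof}

\section{Sharpness}\label{sharp}

We begin with Theorem \ref{thm1}. Fix $\theta\in(0,\pi/2)$ and put $s_0=e^{-4\theta\tan\theta}$. For small $\varepsilon>0$, choose a smooth function $P$ on $[0,1]$ with
\[
P(s)\ge s,\qquad P=1/\varepsilon\ \text{ on }[0,s_0],\qquad P(s)=s\ \text{ on }[s_0+\varepsilon,1].
\]
Let $s:[-\ell,\ell]\to[-1,1]$ be the bijection solving $s'=P(|s|)$, $s(0)=0$. Let $N$ be a flat $(n-1)$-torus of volume $1/2$. Give $M=\R\times N$ a complete metric $dx^2+f(x)^2g_N$ with $f^{n-1}=s'$ on $[-\ell,\ell]$, and set $\Omega=(-\ell,\ell)\times N$.

The set $\{|x|<x_1\}$ has volume $s(x_1)$ and perimeter $P(s(x_1))$. Hence $V=1$ and $h\le1$. The vector field $(s/s')\partial_x$ has length at most $1$ and divergence $1$, so $h=1$.

By symmetry, $u$ and the principal eigenfunction are functions of $|s|$. On such functions the Green operator is the integral operator on $L^2(0,1)$ with kernel
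\[
(s_1,s_2)\mapsto\int_{\max(s_1,s_2)}^1P(\sigma)^{-2}d\sigma .
\]
As $\varepsilon\to0$ this kernel converges uniformly to $\int_{\max(s_0,s_1,s_2)}^1\sigma^{-2}d\sigma$. Let $\Psi$ be as in \eqref{Psi}. By \eqref{ode}, $\Psi'$ is a positive eigenfunction of the limit operator with eigenvalue $4\sin^2\theta$. Since the kernel is positive, this eigenvalue is the largest and is simple. Consequently
\[
T\to1-s_0,\qquad\lambda_1\to\frac1{4\sin^2\theta},\qquad
a_{\lambda_1}^2\to\frac{\bigl(\int_0^1\Psi'\bigr)^2}{\int_0^1\Psi'^2}.
\]
The first two limits show that \eqref{exact} is optimal for $k=1$.

Now let $\theta\to0$. The function $\varphi=\Psi'/\Psi'(0)$ equals $1$ on $[0,s_0]$. By \eqref{ode}, it falls from $1$ to $0$ on $[s_0,1]$ with asymptotically constant slope. Hence
\[
1-\frac{\bigl(\int_0^1\varphi\bigr)^2}{\int_0^1\varphi^2}\le\int_0^1(1-\varphi)^2ds
=(1+o(1))\,\frac{1-s_0}3 ,
\]
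while $1-s_0\sim4\sin^2\theta$. By Lemma \ref{moments},
\[
R_k-\lambda_1\le\lambda_1\bigl(a_{\lambda_1}^{-2}-1\bigr)\le\tfrac13+o(1)
\]
when first $\varepsilon\to0$ and then $\theta\to0$. So $1/3$ is optimal for every $k$.

For Theorem \ref{thm2} we use relaxed Dirichlet problems, as was done in \cite{BBP} for P\'olya's inequality. We need the following density theorem (\cite{DM}; see also \cite[Chapter 4]{BB}). If $\mu\ge0$ is a Borel measure on a ball $B$ which vanishes on sets of capacity zero, then there are open sets $\Omega_i\subset B$ whose Green operators converge in operator norm on $L^2(B)$ to the Dirichlet inverse of $-\Delta+\mu$.

Fix $L\in(\pi/2,\pi)$, let $r$ be large, and let $B$ be the ball of radius $r+L$. Let $f$ be the continuous radial function which equals $1$ on $B_r$, solves $\Delta f+f=0$ in $B\setminus\overline{B_r}$, and vanishes on $\partial B$. As $r\to\infty$,
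\[
f(r+x)\to\frac{\sin(L-x)}{\sin L}\quad\text{in }C^1[0,L].
\]
So for large $r$, the function $f$ is positive in $B$, and $b:=f'(r+)$ is positive with $b\to-\cot L$. Put
\[
\mu=1_{B_r}\,dx+b\,\mathcal H^{n-1}|_{\partial B_r}.
\]
Then $-\Delta f+\mu f=f$, so $f$ is the principal eigenfunction and the principal eigenvalue is $1$. The approximating sets satisfy $|\Omega_i|\le|B|$ and
\[
\lambda_1(\Omega_i)\to1,\qquad a_{\lambda_1}^2(\Omega_i)\to a^2:=\frac{\bigl(\int_Bf\bigr)^2}{\int_Bf^2},
\]
\[
T_1(\Omega_i)\to T_\mu:=\max_{w\in H^1_0(B)}\Bigl(\int_B(2w-|\nabla w|^2)\,dx-\int w^2d\mu\Bigr).
\]
Take $w=1$ on $B_r$ and $w(r+x)=1+(L/2-1/L)x-x^2/2$ for $0\le x\le L$. As $r\to\infty$ we obtain
\[
\frac{|B|-T_\mu}{|\partial B|}\le\int_0^L(1-2w+w'^2)\,dx-\cot L+o(1)
=\frac1L-\cot L-\frac{L^3}{12}+o(1),
\]
and
\[
\frac{|B|-a^2}{|\partial B|}\le\frac{\int_B(1-f)^2dx}{|\partial B|}
=L-2\tan\frac L2+\frac{L-\sin L\cos L}{2\sin^2L}+o(1).
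\]
At $L=2.08$ the two constants are $0.2891\ldots$ and $0.3161\ldots$.

Suppose that \eqref{euclid} holds for these sets with $c$ in place of $1/4$. Letting $i\to\infty$ gives $1+c|\partial B|/|B|\le|B|/T_\mu$ if $k=1$. By Lemma \ref{moments}, it gives $1+c|\partial B|/|B|\le|B|/a^2$ for any $k$. Letting $r\to\infty$, we find $c<0.29$ and $c<0.32$ respectively. Since $|\Omega_i|\ge\lambda_1(\Omega_i)T_1(\Omega_i)$, the product $\lambda_1|\Omega_i|^{2/n}$ tends to infinity along these examples. This completes the proof of Theorem \ref{thm2}.

Finally, let $\Omega=(0,1)\times N$ with the product metric. Then $\lambda_1=\pi^2$, $R_1=12$ and $a_{\lambda_1}^2/V=8/\pi^2$. So \eqref{convex} is an equality for $k=1$, and Lemma \ref{moments} gives $\lambda_1/R_k\ge8/\pi^2$ for all $k$. In $\R^n$ these values are approached by thin boxes (cf.\ \cite{BBP}).

\section{Divergence form operators}\label{divform}

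In \cite{DLM}, inequality \eqref{DLM} is extended to operators $\mathcal Lf=\dv(\mathsf A\nabla f)$, where $\mathsf A$ is a smooth, symmetric, uniformly positive endomorphism of the tangent bundle. Theorem \ref{thm1} extends in the same way. Define $\lambda_1$, $T_k$ and $R_k$ using $\mathcal L$, and put
\[
h_{\mathsf A}=\inf_{E\Subset\Omega}\frac1{|E|}\int_{\partial E}\langle\mathsf A\nu,\nu\rangle^{1/2}.
\]

\begin{theorem}
Inequalities \eqref{cheeger} and \eqref{exact} hold for $\mathcal L$, with $h_{\mathsf A}$ in place of $h$.
\end{theorem}

\begin{proof}
If $\mathcal Lu=-1$, the first identity in \eqref{level} becomes
\[
\int_{\{u=t\}}\langle\mathsf A\nu,\nu\rangle|\nabla u|=m,
\]
and the second is unchanged. Cauchy--Schwarz gives $-m'\ge h_{\mathsf A}^2m$. Lemmas \ref{moments} and \ref{string} hold with the energy $\int\langle\mathsf A\nabla f,\nabla f\rangle\,dx$, by the same proofs. The proof of \eqref{cheeger} and \eqref{exact} uses nothing else.
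\end{proof}

\section*{Appendix}

It remains to verify the estimate used in the proof of Theorem \ref{thm2}.

\begin{lemmaA}
Let
\[
\alpha(t)=\begin{cases}
\frac35+\frac t2,&0\le t\le1,\\[2pt]
2,&1<t\le\frac{11}8,\\[2pt]
\frac9{32}(t-1)^{-2},&t>\frac{11}8 .
\end{cases}
\]
Put $\beta=(1-t)^2\alpha^3$, $\psi=\int_0^t\beta$ and $K=\frac32(1-t)^2\alpha-\psi$. Then $\beta$ is continuous, and for all $t\ge0$,
\[
\int_0^tK(s)\,ds\ge\frac12\int_0^t(1-s)_+ds .
\]
\end{lemmaA}

\begin{proof}
The only jump of $\alpha$ is at $t=1$, where $(1-t)^2$ vanishes, so $\beta$ is continuous. On $[0,1]$ we have $\alpha^3=0.216+0.54t+0.45t^2+0.125t^3$. Therefore
\begin{align*}
\psi(1)&=\frac{0.216}3+\frac{0.54}{12}+\frac{0.45}{30}+\frac{0.125}{60}<0.135,\\
\int_0^1K&=\frac{29}{80}-\Bigl(\frac{0.216}4+\frac{0.54}{20}+\frac{0.45}{60}+\frac{0.125}{140}\Bigr)>0.273 .
\end{align*}

For $0\le t\le1$, write
\[
K(t)-\tfrac12(1-t)=(1-t)\Bigl[\tfrac32(1-t)\alpha(t)-\tfrac12\Bigr]-\psi(t).
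\]
The bracket is decreasing, and it is positive at $t=0$. So the expression decreases while the bracket is nonnegative, and it is negative afterwards. It therefore changes sign once, from positive to negative. Its integral over $[0,1]$ is positive, so its integral over $[0,t]$ is nonnegative for every $t\le1$.

For $t=1+z$ with $0\le z\le3/8$, we have $K=3z^2-\frac83z^3-\psi(1)$. Hence
\[
\int_0^tK\ge0.273-0.135z+\tfrac34z^3\ge0.273-0.09\sqrt{0.06}>\tfrac14 .
\]

For $t>11/8$, we have $\frac32(1-t)^2\alpha=\frac{27}{64}$, while $\psi(t)\le\psi(1)+\frac9{64}+\frac9{64}<\frac{27}{64}$. So $K>0$ there, and the inequality persists.
\end{proof}

\end{document}
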